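\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\renewcommand{\mod}{\operatorname{mod}\nolimits}
\newcommand{\proj}{\operatorname{proj}\nolimits}
\newcommand{\rad}{\operatorname{rad}\nolimits}
\newcommand{\soc}{\operatorname{soc}\nolimits}
\newcommand{\Gproj}{\operatorname{Gproj}\nolimits}
\newcommand{\ind}{\operatorname{inj.dim}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\cn}{\mathcal N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Singularity categories of polygon-tree algebras]{Singularity categories of polygon-tree algebras via a matrix factorization}
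\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu proved that the singularity category of a simple polygon-tree algebra is the stable category of an explicit selfinjective Nakayama algebra, and Schiffler and Serhiyenko extended this to every polygon-tree algebra $A$. Both proofs pass through long chains of mutations and one-point (co)extensions. We give a short direct proof, valid for all polygon-tree algebras over any field. The equivalence is induced by a single exact functor, which comes from a factorization of a power of $x$ in the polynomial ring $A[x]$.
\end{abstract}

\maketitle

\section{Introduction}

A finite-dimensional Jacobian algebra \cite{DWZ} is $2$-Calabi--Yau tilted \cite{Am}, and therefore Gorenstein of dimension at most one \cite{KR}. Its singularity category is then the stable category of its Gorenstein projective modules \cite{Bu}. Chen, Geng and Lu determined these categories for the cluster-tilted algebras of Dynkin type \cite{CGL}.

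Lu \cite{Lu} introduced the polygon-tree algebras, whose quivers are obtained by gluing oriented cycles along arrows in the pattern of a tree. The main theorem of that paper, \cite[Theorem 4.4]{Lu}, states that
$$D^b_{sg}(A)\simeq\underline{\mod}\,\cn_{m-3N+d_Q}$$
for every \emph{simple} polygon-tree algebra $A$, so that $A$ is CM-finite. Here $\cn_d$ is the selfinjective Nakayama algebra with $d$ simple modules and Loewy length $d-1$, and $m$, $N$, $d_Q$ are read off the quiver. The proof removes the cycles one at a time. It distinguishes four cases and uses a chain of mutations and one-point (co)extensions in each. It relies on the fact that $A$ is schurian, on the comparison between mutations of potentials, of cluster-tilting objects and of algebras \cite{BIRS,La}, and on a singular equivalence of Chen \cite{Ch}.

Schiffler and Serhiyenko studied the same algebras under the name of dimer tree algebras, and removed the simplicity assumption. In \cite{SS1} they attached to the quiver a polygon with a system of \emph{radical lines}, and treated quivers glued from triangles by constructing all syzygies and Auslander--Reiten triangles. In \cite[Theorem 4.12]{SS2} they settled the general case by extending Lu's method of reduction.

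In this paper we prove Lu's theorem and its extension by constructing one exact functor $F:\mod A\to\mod\cn_d$, see Theorem \ref{main}. First, we assign a uniserial $\cn_d$-module $X_i$ to each vertex $i$, so that the extensions between these modules are the arrows of the quiver, see Proposition \ref{chords}. Second, we solve $\Phi\Psi=x^{d-1}$ in $A[x]$ path by path, and find that the only obstructions are the Jacobian relations, see Lemma \ref{factorization}. The cokernel of $\Phi$ defines $F$, and $F$ sends the simple module at $i$ to $X_i$. Third, we compute $F$ on $\Ext^1$ and $\Ext^2$ between simple modules, which suffices by Proposition \ref{criterion}. The argument uses no mutations, no cluster categories and no basis of $A$. The finite dimension and the Gorenstein property of $A$ are proved along the way, and only the standard facts recalled in Section 2 are quoted.

Several ideas come from earlier work. The zigzags, the total weight and the system of chords in Section 3 are due to Schiffler and Serhiyenko \cite{SS1,SS2}; we give a short construction of the chords and prove what we need about them. The description of extensions by crossings goes back to Baur and Marsh \cite{BM}. The construction of $F$ is an elementary instance of noncommutative deformation theory \cite{Lau}, written in terms of matrix factorizations \cite{Ei}, and the idea of recovering a Jacobian algebra by deforming a system of crossing curves appears in \cite{CHL}. The use of adjoint functors to obtain singular equivalences is also well established, see e.g.\ \cite{CLW}. What is new here is the functor $F$ and the resulting proof.

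\section{Preliminaries}

Throughout, $K$ is an arbitrary field and $D=\Hom_K(-,K)$. We write $\mod A$ for the category of finite-dimensional left $A$-modules, and compose paths from right to left.

\subsection{Singularity categories and Gorenstein algebras}
The \emph{singularity category} of a finite-dimensional algebra $A$ is $D^b_{sg}(A)=D^b(\mod A)/K^b(\proj A)$. One calls $A$ \emph{Gorenstein} if $\ind{}_AA$ and $\ind A_A$ are finite. In that case $D^b_{sg}(A)$ is triangle equivalent to the stable category $\underline{\Gproj}\,A$ of Gorenstein projective modules \cite[Theorem 4.4.1]{Bu}. The algebra is \emph{CM-finite} if it has finitely many indecomposable Gorenstein projective modules up to isomorphism.

If $B$ is selfinjective, then $D^b_{sg}(B)\simeq\underline{\mod}\,B$, and the Auslander--Reiten formula \cite{AR} reads $\Ext^1_B(\tau^{-1}Z,X)\cong D\underline{\Hom}_B(X,Z)$. We also recall that adjoint triangle functors which preserve given triangulated subcategories induce adjoint functors between the Verdier quotients \cite[Lemma 1.2]{Or}.

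\begin{proposition}\label{criterion}
Let $A$ and $B$ be finite-dimensional algebras with $B$ selfinjective, and let $F:\mod A\to\mod B$ be an exact $K$-linear functor which kills no simple module. Assume the following.
\begin{itemize}
\item[(a)] For all simple $A$-modules $S',S$, the map $\Ext^k_A(S',S)\to\Ext^k_B(FS',FS)$ is surjective for $k=1$ and injective for $k=2$.
\item[(b)] If $Z\in\mod B$ and $\Ext^1_B(Z,FS)=0$ for all simple $S$, then $Z$ is projective.
\end{itemize}
Then $\ind{}_AA\leq1$. If also $\ind A_A<\infty$, then $F$ induces a triangle equivalence $D^b_{sg}(A)\simeq\underline{\mod}\,B$.
\end{proposition}

\begin{proof}
For $S$ simple, $\Ext^1_A(Y,S)\to\Ext^1_B(FY,FS)$ is surjective for every $Y$. This follows by induction on the length of $Y$: choose $Y'\subset Y$ with simple quotient $S'$, and apply the four lemma to
$$\Ext^1_A(S',S)\to\Ext^1_A(Y,S)\to\Ext^1_A(Y',S)\to\Ext^2_A(S',S)$$
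and the corresponding sequence over $B$. Taking $Y=A$, we see from (b) that $FA$ is projective. Hence the right adjoint $G=\Hom_B(FA,-)$ of $F\cong FA\otimes_A-$ is exact. It preserves injectives because $F$ is exact.

As $F$ is faithful, the unit of the adjunction gives exact sequences
\begin{equation}\label{unit}
0\to Y\to GFY\to RY\to0,
\end{equation}
and the functor $R$ is exact. Under $\Ext^k_B(FS',FS)\cong\Ext^k_A(S',GFS)$, the maps in (a) are induced by the unit. So (a) and the long exact sequence give $\Ext^1_A(S',RS)=0$ for all simple $S',S$. Thus $RS$ is injective, and by exactness so is every $RY$. Since $FA$ is an injective $B$-module, \eqref{unit} with $Y=A$ shows that $\ind{}_AA\leq1$.

Now let $\ind A_A<\infty$. Then the injective module $GB$ has finite projective dimension. So $F$ and $G$ preserve perfect complexes, and induce an adjoint pair between the singularity categories. There the unit is invertible by \eqref{unit}, and therefore $G$ kills the cone of the counit. But if $Z\in\underline{\mod}\,B$ is killed by $G$, then
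$$\Ext^1_B(\tau^{-1}Z,FS)\cong D\underline{\Hom}_B(FS,Z)=0$$
for all simple $S$, so $Z$ is zero in $\underline{\mod}\,B$ by (b). Hence the counit is invertible too.
\end{proof}

\subsection{Quivers with potential}
Let $Q$ be a finite quiver and $\fm\subset KQ$ the ideal generated by the arrows. We denote by $e_i$ the trivial path and by $S_i$ the simple module at a vertex $i$. If $A=KQ/I$ with $I$ admissible, then by \cite{Bo}
\begin{equation}\label{relations}
D\Ext^2_A(S_j,S_i)\cong e_i\bigl(I/(\fm I+I\fm)\bigr)e_j .
\end{equation}
Let $C$ be an oriented cycle without repeated vertices. If $C$ contains the arrow $\alpha:i\to j$, then $\partial_\alpha C$ is the path from $j$ to $i$ along $C$; otherwise $\partial_\alpha C=0$. For a sum $W$ of such cycles, the \emph{Jacobian algebra} $J(Q,W)$ is the completed path algebra modulo the closed ideal generated by all $\partial_\alpha W$.

\subsection{Selfinjective Nakayama algebras}
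Let $d\geq3$ and put $n=d-1$. Let $\cn_d$ be the path algebra of the oriented $d$-cycle modulo the paths of length $n$. Its modules are the $\Z/d$-graded $K[x]/(x^n)$-modules, where $\deg x=1$. The indecomposable ones are the modules $X(a,\ell)=K[x]/(x^\ell)$ with generator in degree $a\in\Z/d$, for $1\leq\ell\leq n$. The projective ones among them are $P(a)=X(a,n)$.

Arrange $\Z/2d$ on a circle. A \emph{chord} is a pair $(u,v)$ of non-neighbouring points, whose \emph{tail} $u$ is even and whose \emph{head} $v$ is odd. We identify the nonprojective indecomposable modules with the chords by
$$X(a,\ell)=(2a,\ 2a+2\ell+1).$$
For $X=X(a,\ell)=(u,v)$ and $X'=X(a',\ell')=(u',v')$, we write $X\rightsquigarrow X'$ if $u,u',v,v'$ are distinct and occur in this cyclic order. Equivalently, some integer $\lambda\equiv a'-a\pmod d$ satisfies
\begin{equation}\label{cross}
0<\lambda\leq\ell<\lambda+\ell'\leq n .
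\end{equation}

\begin{lemma}\label{nakayama}
Let $X$ and $X'$ be as above.
\begin{itemize}
\item[(a)] $\Ext^1_{\cn_d}(X,X')$ is one-dimensional if $X\rightsquigarrow X'$, and zero otherwise.
\item[(b)] Let $X'\subseteq L\subseteq M$ be graded $K[x]$-modules such that $M/L=X$ and $x^n$ kills $L$ and $M/X'$. Let $y\in M_a$ lift the generator of $X$. If $x^ny\notin x^{n-\ell}X'$, then the sequence $0\to X'\to L\to M/X'\to X\to0$ is nonzero in $\Ext^2_{\cn_d}(X,X')$.
\end{itemize}
\end{lemma}

\begin{proof}
Use the projective resolution
$$\cdots\to P(a+n)\xrightarrow{x^{n-\ell}}P(a+\ell)\xrightarrow{x^\ell}P(a)\to X\to0.$$

(a) The homogeneous components of $X'$ have dimension at most one. A nonzero map $P(a+\ell)\to X'$ is given, up to a scalar, by $x^e\in X'$ with $0\leq e<\ell'$ and $a'+e\equiv a+\ell$. It is a cocycle if and only if $e+n-\ell\geq\ell'$, and a coboundary if and only if $e\geq\ell$. With $\lambda=\ell-e$, the conditions for a nonzero class become \eqref{cross}.

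(b) The elements $y\in M/X'$, $x^\ell y\in L$ and $x^ny\in X'$ define a chain map from the resolution to the given sequence. So the class is represented by $x^ny$, whereas the coboundaries lie in $x^{n-\ell}X'$.
\end{proof}

\section{Polygon-tree algebras}

\begin{definition}[\cite{Lu}]
Let $Q_0,\dots,Q_N$ be oriented cycles, each with at least three vertices. Start from $Q_0$. For $k=1,\dots,N$, identify an arrow of $Q_k$ with an arrow of the quiver built so far which has not yet been used for gluing. The result $Q$ is a \emph{polygon-tree quiver} with \emph{(gluing) components} $Q_0,\dots,Q_N$. Its \emph{polygon-tree algebra} is $A=J(Q,W)$, where $W$ is the sum of the components.
\end{definition}

A \emph{glued} arrow lies in two components, and a \emph{boundary} arrow lies in one. We can draw $Q$ as a convex polygon which is cut into the components by the glued arrows. Two components share at most one arrow, and sharing an arrow makes the set of components a tree. We label the components \emph{positive} and \emph{negative} so that adjacent ones have opposite signs.

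Every induced cycle of the underlying graph of $Q$ is a component. Indeed, an induced cycle through a vertex added with $Q_N$ contains all vertices of $Q_N$, hence equals $Q_N$, and we conclude by induction. In particular, every triangle in $Q$ is oriented.

\begin{definition}[cf.\ \cite{SS1,SS2}]
A \emph{corner} is a pair of consecutive arrows of a component. A \emph{zigzag with $h\geq1$ corners} is a path $\alpha_h\cdots\alpha_1\alpha_0$ in which $\alpha_0,\alpha_h$ are boundary arrows, the other arrows are glued, each $(\alpha_{k-1},\alpha_k)$ is a corner, and successive corners belong to different components. Let $z_h$ be the number of such zigzags. The \emph{total weight} of $Q$ is
\begin{equation}\label{weight}
2d=2\sum_{h\text{ odd}}z_h+\sum_{h\text{ even}}z_h .
\end{equation}
\end{definition}

Each corner extends to a unique zigzag; the extension stops because it never turns back in the tree of components. Each boundary arrow starts one zigzag and ends one.

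\begin{proposition}\label{chords}
The number $d$ is an integer, $d\geq3$, and there are chords $X_i=(u_i,v_i)$ in $\Z/2d$, indexed by the vertices of $Q$, with the following properties.
\begin{itemize}
\item[(a)] For a component $1\to2\to\cdots\to r\to1$, the $2r$ endpoints are distinct, and their cyclic order is
\begin{align*}
&u_2\,v_1\ \,u_3\,v_2\ \cdots\ u_r\,v_{r-1}\ \,u_1\,v_r&&\text{if the component is positive,}\\
&v_2\,u_1\ \,v_3\,u_2\ \cdots\ v_r\,u_{r-1}\ \,v_1\,u_r&&\text{if the component is negative.}
\end{align*}
\item[(b)] $X_i\rightsquigarrow X_j$ if and only if there is an arrow $i\to j$.
\item[(c)] Every point of $\Z/2d$ is an endpoint of some $X_i$.
\end{itemize}
\end{proposition}

\begin{proof}
At first we regard the $u_i$ and $v_i$ as letters. The \emph{block} of an arrow $i\to j$ is $u_jv_i$ in a positive component and $v_ju_i$ in a negative one. Thus the word of a component in (a) is the product of its blocks. In that word, $u_i,u_j,v_i,v_j$ occur in this cyclic order exactly when $i\to j$ is an arrow. We construct a cyclic word $\omega$, containing each letter once, such that:
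\begin{itemize}
\item[(i)] the letters of each component occur in the order (a);
\item[(ii)] if the letters of $i$ interlace those of $j$, then $i$ and $j$ lie in a common component;
\item[(iii)] $\omega$ is a product of the blocks of the boundary arrows, in which the block of the first arrow of each zigzag is followed by the block of its last arrow.
\end{itemize}

For $N=0$ take the word of $Q_0$. Suppose that we glue a negative component $C:i\to j\to k_1\to\cdots\to k_s\to i$ along $\gamma:i\to j$; for a positive one, interchange $u$ and $v$. Replace the block $u_jv_i$ of $\gamma$ by the product of the blocks of the new arrows,
$$v_{k_1}u_j\ \,v_{k_2}u_{k_1}\ \cdots\ v_iu_{k_s}.$$
The old letters keep their order. The two remaining letters of $C$ follow this segment in the order $v_j,u_i$, so (i) holds. The new letters all lie in the segment, which contains only letters of $C$, so (ii) holds. The zigzag which ended with $\gamma$ now ends with $j\to k_1$, the one which started with $\gamma$ now starts with $k_s\to i$, and the other corners of $C$ are zigzags. So (iii) holds.

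Now collapse each maximal run of $u$'s, and each maximal run of $v$'s, to a point. The word changes between $u$ and $v$ once inside each block. It changes between two successive blocks exactly when their components have the same sign, that is, when the zigzag joining them has an odd number of corners. So the number of points is the total weight, which is therefore even. Number the points by $\Z/2d$, with the $u$'s even. Then (c) holds. In the word of a component the $u$'s and $v$'s alternate, so no two of its letters are collapsed. This gives (a), and shows that $d\geq3$ and that each $X_i$ is a chord. Finally, (b) follows from (a) and (ii).
\end{proof}

\begin{lemma}\label{generation}
For every chord $Z$ there is a vertex $i$ with $Z\rightsquigarrow X_i$.
\end{lemma}

\begin{proof}
Let $Z=(u,v)$, and divide the circle into the half-open arcs $U=(u,v]$ and $V=(v,u]$. If the assertion fails, then $u_i\in U$ implies $v_i\in U$ for every $i$.

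We claim that each component then has no tail in $U$ or no head in $V$. Number its $2r$ endpoints consecutively by $\Z/2r$, forwards if it is positive and backwards if it is negative. Each of its chords then runs from a tail $s$ to the head $s+3$. Suppose that it has a tail in $U$ and a head in $V$, and let $s$ be its last tail in $U$ in the direction of numbering. Then $s+3\in U$. The arc $V$ lies between $s$ and $s+3$, since otherwise $s+2$ would be a later tail in $U$. So the head in $V$ is $s+1$. But its tail $s-2$ lies in $U$, a contradiction.

A component with no tail in $U$ has at most one head in $U$, because tails and heads alternate. So it cannot share two vertices with a component having no head in $V$. As the tree of components is connected, either $U$ contains no $u_i$ at all, or $V$ contains no $v_i$ at all. This contradicts Proposition \ref{chords}(c), since $u+2\in U$ and $v+2\in V$.
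\end{proof}

Write $X_i=X(a_i,\ell_i)$. The \emph{degree} $|\alpha|$ of an arrow $\alpha:i\to j$ is the integer $\lambda$ in \eqref{cross} for $X_i\rightsquigarrow X_j$, so that
\begin{equation}\label{arrow}
0<|\alpha|\leq\ell_i<|\alpha|+\ell_j\leq n .
\end{equation}
We extend the degree additively to paths. Each arrow moves both ends of a chord forward. Along a path $p$ from $i$ to $j$, the tail advances by $2|p|$ and the head by $2(|p|+\ell_j-\ell_i)$. Hence the degree of a nontrivial closed path is a positive multiple of $d$. By Proposition \ref{chords}(a) every component has degree $d$, so the relations $\partial_\alpha W$ are homogeneous.

\begin{lemma}\label{cycles}
\begin{itemize}
\item[(a)] Every closed path of degree $d$ runs once around a component.
\item[(b)] Every nontrivial closed path lies in the ideal $I\subset KQ$ generated by the $\partial_\alpha W$. Hence $I$ is admissible, and $A=KQ/I$ is a finite-dimensional graded algebra.
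\end{itemize}
\end{lemma}

\begin{proof}
(a) Such a path has no repeated vertices, and it suffices to show that it is an induced cycle. Otherwise some arrow $\beta:i\to j$ joins two non-consecutive vertices of it. Let $q$ be the part of the cycle from $i$ to $j$, and let $k$ be an inner vertex of $q$. The degrees $|q|$ and $|\beta|$ are congruent modulo $d$ and lie strictly between $0$ and $d$, so they are equal. Thus the tail and the head advance as far along $q$ as along $\beta$, and $u_i,u_k,u_j,v_i,v_k,v_j$ occur in this cyclic order. By Proposition \ref{chords}(b) there are arrows $i\to k\to j$. Together with $\beta$ they form a non-oriented triangle, which is impossible.

(b) The components containing a vertex $i$ form a fan, bounded by boundary arrows. For each arrow $\alpha$ incident with $i$, multiply $\partial_\alpha W$ by $\alpha$ so as to obtain closed paths at $i$. This shows that the cycles at $i$ around these components agree up to sign modulo $I$, and that the outermost ones lie in $I$. So all of them lie in $I$.

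For a general closed path $c$ we use induction on $|c|$. We may assume that $c$ has no repeated vertices and is not a component. In the convex polygon, $c$ then encloses a subtree of at least two components, all of whose vertices lie on $c$. Let $C$ be a leaf of this subtree, glued to its neighbour $C'$ along $\beta$. As there are at least two leaves, we can choose $C$ so that the starting point of $c$ is not an inner vertex of $\partial_\beta C$. Then $\partial_\beta C$ is a subpath of $c$, and modulo $I$ we may replace it by $-\partial_\beta C'$. The new closed path has degree $|c|$ and visits the inner vertices of $\partial_\beta C'$ twice. So it has a closed subpath of smaller positive degree, and lies in $I$.
\end{proof}

\section{Singularity categories of polygon-tree algebras}

\begin{definition}[{\cite[Definition 4.2]{Lu}}]
A polygon-tree algebra is \emph{simple} if its quiver contains no chain of four components in which the three connecting arrows have a common vertex or form a path.
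\end{definition}

As in \cite{Lu}, let $m$ be the sum of the lengths of the components, and let $d_Q$ be the number of corners both of whose arrows are glued.

\begin{theorem}\label{main}
Let $A$ be a polygon-tree algebra with components $Q_0,\dots,Q_N$ and total weight $2d$. There is an exact functor $F:\mod A\to\mod\cn_d$ with $FS_i=X_i$ which induces a triangle equivalence
$$D^b_{sg}(A)\simeq\underline{\mod}\,\cn_d .$$
The algebra $A$ is Gorenstein of dimension at most one, and CM-finite. If $A$ is simple, then $d=m-3N+d_Q$.
\end{theorem}

\begin{proof}
The functor $F$ is constructed in Lemma \ref{functor} below. It satisfies condition (a) of Proposition \ref{criterion} by Lemma \ref{ext} below, and condition (b) by Lemmas \ref{nakayama}(a) and \ref{generation}. Hence $\ind{}_AA\leq1$. The same applies to the polygon-tree algebra $A^{op}$, so $\ind A_A\leq1$. Proposition \ref{criterion} now gives the equivalence. Thus $\underline{\Gproj}\,A\simeq\underline{\mod}\,\cn_d$ has $d(d-2)$ indecomposable objects, and $A$ is CM-finite.

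Let $A$ be simple. Four successive corners of a zigzag would give a forbidden chain, so $z_h=0$ for $h\geq4$. Counting all corners, the boundary arrows, and the corners with two glued arrows, we get
$$m=z_1+2z_2+3z_3,\qquad m-2N=z_1+z_2+z_3,\qquad d_Q=z_3 .$$
Therefore $m-3N+d_Q=z_1+\tfrac12z_2+z_3=d$.
\end{proof}

It remains to construct $F$. For a path $p$ from $i$ to $j$ put
$$f(p)=\ell_i-|p|,\qquad g(p)=n-\ell_j-|p| .$$
Then $f(p)\geq0$ means that the tail does not pass $v_i$ as it advances along $p$, and $g(p)\geq0$ means that the head does not pass $u_i$. If $p$ has length $k$ and runs along a positive component with $r$ vertices, Proposition \ref{chords}(a) gives
\begin{equation}\label{face}
f(p)\geq0\iff k\leq1,\qquad\quad g(p)\geq0\iff k\leq r-2 .
\end{equation}
For a negative component the roles of $f$ and $g$ are interchanged. We write $\xi_p$ for the coefficient of a path $p$ in an element $\xi\in KQ$.

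\begin{lemma}\label{factorization}
There are $\phi,\psi\in1+\fm$ such that the following hold for $\rho=\phi\psi-1$.
\begin{itemize}
\item[(a)] $\phi_p=0$ if $f(p)<0$, and $\psi_p=0$ if $g(p)<0$. Moreover, $\phi_\alpha=\pm1$ for every arrow $\alpha$.
\item[(b)] If $p=\partial_\alpha C$ for an arrow $\alpha$ of a component $C$, then $\rho_p=\pm1$, and $\rho_q=0$ for every proper subpath $q$ of $p$.
\item[(c)] $\rho$ is zero in $A$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose signs $\epsilon_\alpha=\pm1$ whose product over a component with $r$ arrows is $-1$ if it is positive and $(-1)^r$ if it is negative. This is possible because each gluing adds a new arrow. Put $t=\sum_\alpha\epsilon_\alpha\alpha$, and let $\phi\equiv1-t$ and $\psi\equiv1+t$ modulo $\fm^2$. For a path $p$ of length at least two,
$$\rho_p=\phi_p+\psi_p+\sum\phi_{p'}\psi_{p''},$$
where the sum runs over the factorizations $p=p'p''$ into shorter paths. We define $\phi_p$ and $\psi_p$ by induction on the length. If $f(p)\geq0$, put $\psi_p=0$ and choose $\phi_p$ so that $\rho_p=0$. If $f(p)<0\leq g(p)$, put $\phi_p=0$ and choose $\psi_p$ so that $\rho_p=0$. Otherwise put $\phi_p=\psi_p=0$. Only finitely many coefficients are nonzero, (a) holds, and
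\begin{equation}\label{support}
\rho_p\neq0\ \Longrightarrow\ f(p)<0\text{ and }g(p)<0 .
\end{equation}

(b) Consider only the paths of length less than $r$ along a component $C$ with $r$ arrows. On these, by \eqref{face}, the recursion gives
$$
\begin{array}{llll}
\phi=1-t,&\psi=\sum_{k=0}^{r-2}t^k,&\rho=-t^{r-1}&\text{if $C$ is positive,}\\[4pt]
\phi=\sum_{k=0}^{r-2}(-t)^k,&\psi=1+t,&\rho=-(-t)^{r-1}&\text{if $C$ is negative.}
\end{array}
$$
This proves (b). More precisely, our choice of signs gives
\begin{equation}\label{coefficient}
\rho_{\partial_\alpha C}=\epsilon_\alpha\qquad\text{for every arrow $\alpha$ of $C$.}
\end{equation}

(c) Suppose that $\rho\neq0$ in $A$. Let $\lambda>0$ be the least degree in which it is nonzero, and choose $i,j$ such that the part $\sigma$ of $e_i\rho e_j$ of degree $\lambda$ is nonzero in $A$. The element $\phi$ is invertible in $A$, and $\psi\phi-1=\phi^{-1}\rho\phi$ has the same part of degree $\lambda$ as $\rho$. So each of $\rho$, $\phi\psi$ and $\psi\phi$ involves a path of degree $\lambda$ from $j$ to $i$. This gives four inequalities.
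\begin{itemize}
\item For $\rho$, \eqref{support} gives $\ell_j<\lambda$ and $n<\lambda+\ell_i$.
\item For $\phi\psi$, the path is $pq$ with $\phi_p\psi_q\neq0$, so $0\leq f(p)+g(q)=n-\lambda$.
\item For $\psi\phi$, the path is $qp$ with $\psi_q\phi_p\neq0$, so $0\leq f(p)+g(q)=n-\lambda+\ell_j-\ell_i$.
\end{itemize}
Since $d=n+1$, they can be written as
$$0<d-\lambda\leq\ell_i<(d-\lambda)+\ell_j\leq n,$$
and $d-\lambda\equiv a_j-a_i\pmod d$. This is \eqref{cross}. So there is an arrow $\alpha:i\to j$ of degree $d-\lambda$. By Lemma \ref{cycles}(a), the paths of degree $\lambda$ from $j$ to $i$ are exactly the $\partial_\alpha C$ for the components $C$ containing $\alpha$. Now \eqref{coefficient} gives $\sigma=\epsilon_\alpha\partial_\alpha W$, which is zero in $A$. This is a contradiction.
\end{proof}

By Lemma \ref{factorization}(a),
$$\Phi=\sum_p\phi_p\,x^{f(p)}p\qquad\text{and}\qquad\Psi=\sum_p\psi_p\,x^{g(p)}p$$
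are polynomials in a central variable $x$ over $KQ$. Since $f(p)+g(q)=n-|pq|$ whenever $pq$ is a path,
\begin{equation}\label{product}
\Phi\Psi=x^n+\sum_p\rho_p\,x^{n-|p|}p .
\end{equation}
Let $Y$ be a finite-dimensional nilpotent $KQ$-module. Grade $Y[x]=Y\otimes_KK[x]$ by $\Z/d$, placing $e_iY$ in degree $a_i$. Then $\Phi$ maps $e_iY$ into degree $a_i+\ell_i$, so
$$FY=Y[x]/\Phi Y[x]$$
is a graded $K[x]$-module, which depends functorially on $Y$.

\begin{lemma}\label{functor}
The functor $F$ is exact, $FS_i=X_i$, and $F$ maps $\mod A$ into $\mod\cn_d$.
\end{lemma}

\begin{proof}
On $S_i[x]$ the element $\Phi$ acts as $x^{\ell_i}$, which is injective with cokernel $X_i$. By induction on the length, $\Phi$ is injective on every $Y[x]$. The snake lemma shows that $F$ is exact, so $FY$ is finite-dimensional. As $A$ is graded, every homogeneous part of $\rho$ is zero in $A$. Hence $\Phi\Psi=x^n$ in $A[x]$ by \eqref{product}, and $x^n$ kills $FY$ for $Y\in\mod A$.
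\end{proof}

\begin{lemma}\label{ext}
For all simple $A$-modules $S',S$, the map $\Ext^k_A(S',S)\to\Ext^k_{\cn_d}(FS',FS)$ is surjective for $k=1$ and injective for $k=2$.
\end{lemma}

\begin{proof}
By Lemma \ref{nakayama}(a), Proposition \ref{chords}(b) and \eqref{relations}, the spaces $\Ext^1_{\cn_d}(X_i,X_j)$ and $\Ext^2_A(S_j,S_i)$ have dimension at most one, and vanish unless there is an arrow $\alpha:i\to j$. So it suffices to show, for such an arrow, that $F$ is nonzero on $\Ext^1_A(S_i,S_j)$ and on $\Ext^2_A(S_j,S_i)$.

Let $E$ be the extension of $S_i$ by $S_j$ with basis $y,\alpha y$. In $FE$ the relation $\Phi y=0$ reads
$$x^{\ell_i}y=\pm\,x^{\ell_i-|\alpha|}\,\alpha y ,$$
where $\alpha y$ generates the submodule $X_j$. By \eqref{arrow}, the exponent on the right is less than both $\ell_i$ and $\ell_j$. So $x^{\ell_i}y\notin x^{\ell_i}X_j$, and $0\to X_j\to FE\to X_i\to0$ does not split.

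Next choose a component $C$ containing $\alpha$, and put $p=\partial_\alpha C$. Let $T$ be the uniserial $KQ$-module along $p$. It has a generator $y$ at $j$, and a basis consisting of the $qy$ for the initial subpaths $q$ of $p$. As two components share at most one arrow, no proper subpath of $p$ occurs in any $\partial_\beta W$. Hence
$$0\to S_i\to\rad T\to T/\soc T\to S_j\to0$$
is an exact sequence of $A$-modules. By \eqref{product} and Lemma \ref{factorization}(b), the relation $\Phi\Psi y=0$ in $FT$ reads
$$x^ny=\pm\,x^{n-|p|}\,py=\pm\,x^{|\alpha|-1}\,py ,$$
where $py$ generates the submodule $X_i$. By \eqref{arrow}, the exponent on the right is less than both $\ell_i$ and $n-\ell_j$. So $x^ny\notin x^{n-\ell_j}X_i$. Lemma \ref{nakayama}(b), applied to $X_i\subseteq F(\rad T)\subseteq FT$, shows that the image of our sequence is nonzero in $\Ext^2_{\cn_d}(X_j,X_i)$.
\end{proof}

This completes the proof of Theorem \ref{main}.

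\begin{example}
Let $Q$ have vertices $1,\dots,6$, arrows $k\to k+1$ for $k\leq5$, and arrows $k+2\to k$ for $k\leq4$. This chain of four triangles is the non-simple quiver of \cite[Example 4.10]{Lu}, for which $m-3N+d_Q=5$. Take the triangle on $1,2,3$ to be positive. The word $\omega$, divided into runs, is
$$u_2\mid v_1v_6\mid u_5\mid v_4\mid u_6u_3\mid v_5v_2\mid u_4u_1\mid v_3 .$$
There are eight runs, so $D^b_{sg}(A)\simeq\underline{\mod}\,\cn_4$, in agreement with \cite{CGL}. The functor $F$ sends $S_1,\dots,S_6$ to $X(3,1)$, $X(0,2)$, $X(2,1)$, $X(3,2)$, $X(1,1)$, $X(2,2)$ respectively.
\end{example}

\begin{thebibliography}{BIRS}

\bibitem[Am]{Am} C. Amiot, \emph{Cluster categories for algebras of global dimension 2 and quivers with potential}, Ann. Inst. Fourier 59 (2009), 2525--2590.

\bibitem[AR]{AR} M. Auslander and I. Reiten, \emph{Representation theory of Artin algebras III. Almost split sequences}, Comm. Algebra 3 (1975), 239--294.

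\bibitem[BM]{BM} K. Baur and R. J. Marsh, \emph{A geometric description of $m$-cluster categories}, Trans. Amer. Math. Soc. 360 (2008), 5789--5803.

\bibitem[Bo]{Bo} K. Bongartz, \emph{Algebras and quadratic forms}, J. London Math. Soc. (2) 28 (1983), 461--469.

\bibitem[BIRS]{BIRS} A. B. Buan, O. Iyama, I. Reiten and D. Smith, \emph{Mutation of cluster-tilting objects and potentials}, Amer. J. Math. 133 (2011), 835--887.

\bibitem[Bu]{Bu} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem[CGL]{CGL} X. Chen, S. Geng and M. Lu, \emph{The singularity categories of the cluster-tilted algebras of Dynkin type}, Algebr. Represent. Theory 18 (2015), 531--554.

\bibitem[Ch]{Ch} X.-W. Chen, \emph{Singular equivalences induced by homological epimorphisms}, Proc. Amer. Math. Soc. 142 (2014), 2633--2640.

\bibitem[CLW]{CLW} X.-W. Chen, J. Liu and R. Wang, \emph{Singular equivalences induced by bimodules and quadratic monomial algebras}, arXiv:2009.09356.

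\bibitem[CHL]{CHL} C.-H. Cho, H. Hong and S.-C. Lau, \emph{Noncommutative homological mirror functor}, Mem. Amer. Math. Soc. 271 (2021), no. 1326.

\bibitem[DWZ]{DWZ} H. Derksen, J. Weyman and A. Zelevinsky, \emph{Quivers with potentials and their representations I: Mutations}, Selecta Math. (N.S.) 14 (2008), 59--119.

\bibitem[Ei]{Ei} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980), 35--64.

\bibitem[KR]{KR} B. Keller and I. Reiten, \emph{Cluster-tilted algebras are Gorenstein and stably Calabi--Yau}, Adv. Math. 211 (2007), 123--151.

\bibitem[La]{La} S. Ladkani, \emph{Perverse equivalences, BB-tilting, mutations and applications}, arXiv:1001.4765.

\bibitem[Lau]{Lau} O. A. Laudal, \emph{Noncommutative deformations of modules}, Homology Homotopy Appl. 4 (2002), 357--396.

\bibitem[Lu]{Lu} M. Lu, \emph{Singularity categories of some $2$-CY-tilted algebras}, Algebr. Represent. Theory 19 (2016), 1257--1295.

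\bibitem[Or]{Or} D. Orlov, \emph{Triangulated categories of singularities and D-branes in Landau--Ginzburg models}, Proc. Steklov Inst. Math. 246 (2004), 227--248.

\bibitem[SS1]{SS1} R. Schiffler and K. Serhiyenko, \emph{A geometric model for syzygies over 2-Calabi--Yau tilted algebras}, arXiv:2106.06496.

\bibitem[SS2]{SS2} R. Schiffler and K. Serhiyenko, \emph{A geometric model for syzygies over 2-Calabi--Yau tilted algebras II}, arXiv:2110.09976.

\end{thebibliography}

\end{document}
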